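\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\im}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\stz}{\mathrm{Stz}}
\newcommand{\ip}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Long time oscillation near a minimal mass ground state of NLS without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cuccagna and Maeda on radial solutions of nonlinear Schr\"odinger equations near a minimal mass ground state. For an open set of data at distance $\epsilon$ from the ground state, the frequency oscillates like a particle in a potential well up to time $\epsilon^{-M}$, for any $M$. The original proof uses Darboux coordinates and Birkhoff normal forms. We use instead a polynomial correction of the ground state, built from one fixed linear operator. Dispersion shows that the energy of the radiation is almost constant, and the conservation laws then give the same for the energy of the particle.

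\medskip
\noindent\textbf{\textit{Keywords---}} NLS; minimal mass ground state; refined profile; oscillation
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns radial $H^1$ solutions of the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\im\partial_t u=-\Delta u+g(|u|^2)u,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
The function $g\in C^\infty([0,\infty),\R)$ vanishes at $0$, and there is $p<2$ such that $|g^{(n)}(s)|\le C_ns^{p-n}$ for all $s\ge1$ and $n\ge0$. We suppose that there is a branch of ground states, that is, a $C^2$ map $\omega\mapsto\phi_\omega\in H^1_{\rm rad}$ on an open subinterval of $(0,\infty)$ with
\begin{equation}\label{gs}
-\Delta\phi_\omega+\omega\phi_\omega+g(\phi_\omega^2)\phi_\omega=0,\qquad \phi_\omega>0 .
\end{equation}
We also suppose that the mass $q(\omega):=\frac12\|\phi_\omega\|_{L^2}^2$ has a nondegenerate minimum:
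\begin{equation}\label{min}
q'(\omega_*)=0,\qquad q''(\omega_*)>0 .
\end{equation}

In the theory of Grillakis--Shatah--Strauss \cite{GSS} the sign of $q'$ decides orbital stability, so $\omega_*$ is a borderline frequency. Comech--Pelinovsky \cite{CP} showed that $\phi_{\omega_*}$ is unstable; see also \cite{Ohta,Maeda}. For masses slightly above $q(\omega_*)$, the computations of Buslaev--Grikurov \cite{BG} and Marzuola--Raynor--Simpson \cite{MRS} display a slow and persistent oscillation of the frequency. Cuccagna--Maeda \cite{CM} proved that it lasts longer than any inverse power of the distance from $\phi_{\omega_*}$. Our aim is a simpler proof of their theorem \cite[Theorem 1.2]{CM}, which we state as follows.

\begin{theorem}\label{thm:main}
Assume \eqref{gs}, \eqref{min} and the spectral Assumption \ref{ass} below. For every $M\in\N$ there is an open set $\mathcal U_M\subset H^1_{\rm rad}$, with $\phi_{\omega_*}$ in its closure, such that every $u_0\in\mathcal U_M$ has the following properties. First,
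\[
\tfrac12\|u_0\|_{L^2}^2-q(\omega_*)=:\epsilon^2>0,\qquad \inf_{\theta\in\R}\|u_0-e^{\im\theta}\phi_{\omega_*}\|_{H^1}\sim\epsilon .
\]
Second, the solution of \eqref{nls} exists on $[0,\epsilon^{-M}]$, and on this interval
\[
\|u(t)-e^{\im\vartheta(t)}\phi_{\omega(t)}\|_{H^1}\lesssim\epsilon^{3/2},\qquad
\omega(t)=\omega_++\epsilon R(t)\cos\beta(t),
\]
where $\omega_+$ is a constant, $R(t)\sim1$ and $\dot\beta(t)\sim\epsilon^{1/2}$. Thus each oscillation takes a time of order $\epsilon^{-1/2}$.
\end{theorem}

The quantitative form of this result consists of Theorem \ref{thm:dyn}, Corollary \ref{cor:orb} and Theorem \ref{thm:shadow}. Remark \ref{rem:compare} compares them with the statements in \cite{CM}.

The proof in \cite{CM}, the only one known to us, is Hamiltonian, like that of Bambusi--Maspero \cite{BM} for a soliton in an external potential. It constructs Darboux coordinates and then a sequence of canonical transformations, and it follows several classes of remainders through each of them. The goal is to control directly the time derivative of the energy $E_Q$ of the oscillator.

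We never differentiate $E_Q$. Our argument has three steps.
\begin{enumerate}
\item The linearized operator $\cL$ at $\omega_*$ is nilpotent on its generalized kernel and invertible on a complement. A finite Neumann series therefore produces a corrected ground state which solves \eqref{nls} to any prescribed order (Proposition \ref{prop:profile}).
\item The difference $\eta$ between the solution and this profile has a negligible source. Strichartz estimates bound $\eta$ by $\epsilon^{3/2}$ and show that its quadratic energy varies by $O(\epsilon^4)$ (Proposition \ref{prop:rad}).
\item Up to a constant and an error $O(\epsilon^4)$, the conserved energy of $u$ is the sum of $E_Q$ and this quadratic energy (Lemma \ref{lem:cons}). Hence $E_Q$ varies by $O(\epsilon^4)$, whereas the potential well has depth $\sim\epsilon^3$.
\end{enumerate}
Since $E_Q$ is not differentiated, $\eta$ need not be symplectically orthogonal to the profile. One fixed spectral decomposition suffices, and no change of variables has to preserve any structure.

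The tools have precedents. The Jordan chain and the form of the decomposition of $u$ come from \cite{CP}. The potential well and the scaling come from \cite{CM}. Step 1 is the classical Taylor expansion of a centre manifold \cite{Carr}. The idea of replacing normal forms by such a \emph{refined profile} is due to Cuccagna--Maeda \cite{CM21,CM22}. The paper \cite{CM22} assumes $q'>0$ and excludes small eigenvalues, but it suggests that the method may be relevant to them. The functional $\ell$ of Section \ref{sec:proofs} is of the kind used to prove instability in \cite{GSS,Ohta,Maeda}. The linear estimate \eqref{stz} is known in close variants \cite{Bec,CM}. We prove it from standard facts on the free resolvent, following ideas of Beceanu \cite{Bec} and Rodnianski--Schlag \cite{RS}. Our proofs use no result of \cite{CM}.

Section \ref{sec:setup} contains the set up and the precise statements. Section \ref{sec:profile} constructs the profile, and Section \ref{sec:long} proves the theorems. The appendix proves \eqref{stz} and translates the results into the coordinates of \cite{CM}.

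\section{Set up and main results}\label{sec:setup}

\subsection{Notation}

\begin{itemize}
\item Functions are radial and complex valued. Function spaces are regarded as real, with the pairing $\ip{u,v}=\operatorname{Re}\int u\bar v\,dx$.
\item We write $a\lesssim b$ or $a=O(b)$ for a bound with a constant independent of $\epsilon$, of the solution and of the time interval. We write $a\sim b$ if $a\lesssim b\lesssim a$.
\item $H^{k,s}$ has the norm $\|\ip{x}^su\|_{H^k}$. By H\"older's inequality, $H^{1,2}\subset W^{1,6/5}$ and $W^{1,6}\subset H^{1,-2}$.
\item We put $f(u)=g(|u|^2)u$, a smooth map of $\R^2$. It induces a smooth map of $H^{4,2}$, and
\begin{equation}\label{fbd}
|f''(u)|\lesssim|u|+|u|^3,\qquad |f'''(u)|\lesssim1+|u|^2 .
\end{equation}
\item With $G(s)=\int_0^sg$, the energy, the mass and the action are
\[
E(u)=\frac12\int\big(|\nabla u|^2+G(|u|^2)\big)dx,\qquad Q(u)=\frac12\|u\|_{L^2}^2,\qquad S_\omega=E+\omega Q .
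\]
Thus \eqref{nls} reads $\dot u=-\im\nabla E(u)$ and \eqref{gs} reads $\nabla S_\omega(\phi_\omega)=0$. The function $d(\omega)=S_\omega(\phi_\omega)$ satisfies $d'=q$.
\item On an interval $[0,T]$ we put $\stz=L^\infty H^1\cap L^2W^{1,6}$ and $\stz^*=L^2W^{1,6/5}$. The endpoint Strichartz estimate \cite{KT} is
\begin{equation}\label{free}
\|w\|_{\stz}\lesssim\|w(0)\|_{H^1}+\|(\im\partial_t+\Delta)w\|_{\stz^*}.
\end{equation}
\end{itemize}

By the local theory \cite[Chapter 4]{Caz}, the solution of \eqref{nls} belongs to $CH^1\cap C^1H^{-1}\cap\stz$ on compact subintervals of its lifespan. It conserves $E$ and $Q$, and it can be continued as long as its $H^1$ norm is bounded.

\subsection{The linearized operator}

Let $\phi=\phi_{\omega_*}$. Set
\[
H_\omega=\nabla^2S_\omega(\phi_\omega)=-\Delta+\omega+f'(\phi_\omega),\qquad H_*=H_{\omega_*},\qquad \cL=-\im H_* .
\]
Then $H_*v=L_+\operatorname{Re}v+\im L_-\operatorname{Im}v$, where
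\[
L_\pm=-\Delta+\omega_*+V_1\pm V_2,\qquad V_2=g'(\phi^2)\phi^2,\qquad V_1=g(\phi^2)+V_2 .
\]
Through $v\mapsto(v,\bar v)$, the complexification of $\cL$ is $-\im\cH$, with
\[
\cH=\cH_0+\mathcal V=\begin{pmatrix}-\Delta+\omega_*&0\\0&\Delta-\omega_*\end{pmatrix}+\begin{pmatrix}V_1&V_2\\-V_2&-V_1\end{pmatrix}.
\]
Its essential spectrum is $\{\xi\in\R:|\xi|\ge\omega_*\}$. The following hypothesis is \cite[Assumption 2.6]{CM}, and it concerns radial functions only.

\begin{assumption}\label{ass}
\begin{enumerate}
\item The discrete spectrum of $\cH$ is $\{0\}$, and $\ker\cH$ is one dimensional; the latter means that $\ker L_+=\{0\}$.
\item $\cH$ has no eigenvalue in its essential spectrum and no resonance at $\pm\omega_*$. A resonance is a solution of $\cH U=\pm\omega_*U$ which lies in $H^{0,-s}$ for all $s>\frac12$ but not in $L^2$.
\end{enumerate}
\end{assumption}

We recall some standard elliptic facts. The function $\phi$ is smooth and decays exponentially with its derivatives \cite{BL}. Hence $L_\pm:H^{k+2,s}\to H^{k,s}$, for $k,s\ge0$, is a compact perturbation of the isomorphism $-\Delta+\omega_*$, and so is Fredholm of index $0$. Since $L_-\phi=0$ and $\phi>0$, we have $L_-\ge0$ and $\ker L_-=\R\phi$. Since $L_+$ is invertible, the implicit function theorem shows that $\omega\mapsto\phi_\omega\in H^{4,2}$ is smooth near $\omega_*$. Differentiating \eqref{gs} gives $H_\omega\partial_\omega\phi_\omega=-\phi_\omega$.

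Put $\psi_0=0$, $\psi_1=\im\phi$ and $\psi_2=\partial_\omega\phi_\omega|_{\omega=\omega_*}$.

\begin{lemma}\label{lem:chain}
There are $\psi_3,\psi_4\in H^{4,2}$ and $A>0$ with the following properties.
\begin{enumerate}
\item $\cL\psi_j=\psi_{j-1}$ for $1\le j\le4$. The functions
\[
(\psi_1^*,\psi_2^*,\psi_3^*,\psi_4^*):=A^{-1}(\im\psi_4,\,-\im\psi_3,\,\im\psi_2,\,\phi)
\]
satisfy $\ip{\psi_j,\psi_k^*}=\delta_{jk}$.
\item The projection $P_c=1-\sum_j\ip{\cdot,\psi_j^*}\psi_j$ commutes with $\cL$. If $X_c$ denotes its range, then $\cL:X_c\cap H^{k+2,s}\to X_c\cap H^{k,s}$ is an isomorphism for $(k,s)=(0,0)$ and $(2,2)$.
\item If $v=\lambda\psi_3+\mu\psi_4+r$ with $r\in X_c\cap H^1$, then
\begin{equation}\label{quad}
\ip{H_*v,v}=A\lambda^2+\ip{H_*r,r}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ip{\psi_2,\phi}=q'(\omega_*)=0$, there is a real $\chi$ with $L_-\chi=\psi_2$. Put $\psi_3=\im\chi$, $\psi_4=-L_+^{-1}\chi$ and $A=\ip{\psi_2,\chi}$. Then $A=\ip{L_-\chi,\chi}>0$, because $L_-\ge0$ and $L_-\chi\ne0$. Also $\ip{\phi,\psi_4}=-\ip{L_+\psi_2,\psi_4}=A$. Replacing $(\chi,\psi_4)$ by $(\chi+s\phi,\psi_4+s\psi_2)$ adds $2sA$ to $\ip{\chi,\psi_4}$, so we may assume $\ip{\chi,\psi_4}=0$. Real functions are orthogonal to imaginary ones, and 1 follows.

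We have $r\in X_c$ if and only if $\ip{r,\im\psi_j}=0$ for all $j$. Since $H_*\psi_j=\im\psi_{j-1}$, such an $r$ satisfies $\ip{H_*r,\psi_j}=0$ for all $j$. Thus $\cL$ preserves $X_c$. On $X_c$ it is injective and Fredholm of index $0$, which gives 2. Finally $\ip{H_*\psi_3,\psi_3}=A$ and $\ip{H_*\psi_3,\psi_4}=\ip{H_*\psi_4,\psi_4}=0$, which gives 3.
\end{proof}

\subsection{Modulation coordinates}

Let $\mathcal T=\{e^{\im\theta}\phi:\theta\in\R\}$.

\begin{lemma}\label{lem:mod}
On a small tubular neighborhood $\mathcal D$ of $\mathcal T$ in $H^1$ there are smooth coordinates $(\vartheta,\omega,\lambda,\mu,r)$, with $\vartheta\in\R/2\pi\mathbb Z$ and $r\in X_c\cap H^1$, such that
\begin{equation}\label{dec}
u=e^{\im\vartheta}(\phi_\omega+v),\qquad v=\lambda\psi_3+\mu\psi_4+r .
\end{equation}
They satisfy $|\omega-\omega_*|+|\lambda|+|\mu|+\|r\|_{H^1}\sim\operatorname{dist}_{H^1}(u,\mathcal T)$. Along a solution of \eqref{nls} the four scalar coordinates are $C^1$ in time.
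\end{lemma}

\begin{proof}
At $u=\phi$ the derivatives of \eqref{dec} in $\vartheta,\omega,\lambda,\mu$ are $\psi_1,\dots,\psi_4$. The first two claims follow from the inverse function theorem and gauge invariance. The scalar coordinates solve
\[
\ip{e^{-\im\vartheta}u-\phi_\omega-\lambda\psi_3-\mu\psi_4,\psi_j^*}=0,\qquad 1\le j\le4 .
\]
These equations are smooth in $u\in H^{-1}$, which gives the last claim.
\end{proof}

\subsection{Main theorems}

From now on $Q=Q(u_0)=q(\omega_*)+\epsilon^2$, with $\epsilon>0$ small. Fix an interval $I$ around $\omega_*$ on which $q''\sim1$, and shrink $\mathcal D$ so that $\omega\in I$ on $\mathcal D$. The potential
\[
V_Q(\omega)=d(\omega)-\omega Q,\qquad V_Q'=q-Q,
\]
has exactly two critical points $\omega_\pm$ in $I$, and $\pm(\omega_\pm-\omega_*)\sim\epsilon$. Moreover
\begin{equation}\label{fact}
V_Q'(\omega)=\gamma(\omega)(\omega-\omega_-)(\omega-\omega_+),\qquad \gamma\sim1\ \text{on }I,
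\end{equation}
because $\gamma$ is a second divided difference of $q$. So there is a well around $\omega_+$, of depth $h:=V_Q(\omega_-)-V_Q(\omega_+)\sim\epsilon^3$. For $0<c<1$ we put
\begin{gather*}
E_Q(\omega,\lambda)=\tfrac12A\lambda^2+V_Q(\omega)-V_Q(\omega_+),\\
\mathcal W_c=\{(\omega,\lambda)\in I\times\R:\ \omega>\omega_-,\ E_Q(\omega,\lambda)\le ch\}.
\end{gather*}
The function $E_Q$ is the energy of Newton's equation
\begin{equation}\label{newton}
\dot\omega_f=\lambda_f,\qquad A\dot\lambda_f=Q-q(\omega_f).
\end{equation}

\begin{proposition}\label{prop:period}
Fix $c\in(0,1)$. For small $\epsilon$, every nonconstant solution of \eqref{newton} starting in $\mathcal W_c$ is periodic, with period $T_f\sim\epsilon^{-1/2}$.
\end{proposition}

\begin{theorem}\label{thm:dyn}
Given $M\in\N$, $c\in(0,1)$ and $C_0>0$, there is $\epsilon_0>0$ with the following property. Let $0<\epsilon<\epsilon_0$, and let $u_0\in\mathcal D$ have mass $q(\omega_*)+\epsilon^2$ and coordinates satisfying
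\[
(\omega_0,\lambda_0)\in\mathcal W_c,\qquad \|r_0\|_{H^1}\le C_0\epsilon^{3/2}.
\]
Then for $0\le t\le\epsilon^{-M}$ the solution exists and lies in $\mathcal D$, we have $(\omega(t),\lambda(t))\in\mathcal W_{(1+c)/2}$, and
\[
\|r(t)\|_{H^1}\lesssim\epsilon^{3/2},\qquad|\mu(t)|\lesssim\epsilon^2,\qquad
|E_Q(\omega(t),\lambda(t))-E_Q(\omega_0,\lambda_0)|\lesssim\epsilon^4 .
\]
\end{theorem}

\begin{corollary}\label{cor:orb}
Suppose in addition that $E_Q(\omega_0,\lambda_0)\sim\epsilon^3$, and let $O$ be the orbit of \eqref{newton} through $(\omega_0,\lambda_0)$. Then for $0\le t\le\epsilon^{-M}$,
\[
\inf_{(\bar\omega,\bar\lambda)\in O}\big(\epsilon^{-2}|\omega(t)-\bar\omega|+\epsilon^{-5/2}|\lambda(t)-\bar\lambda|\big)\lesssim1 .
\]
\end{corollary}

\begin{theorem}\label{thm:shadow}
In the setting of Theorem \ref{thm:dyn}, let $n\in\N$ and $t_0\in[0,\epsilon^{-M}]$. Let $(\omega_f,\lambda_f)$ be the solution of \eqref{newton} which equals $(\omega,\lambda)$ at time $t_0$. Then for $t\in[0,\epsilon^{-M}]$ with $|t-t_0|\le n\epsilon^{-1/2}$,
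\[
\epsilon^{-2}|\omega(t)-\omega_f(t)|+\epsilon^{-5/2}|\lambda(t)-\lambda_f(t)|\lesssim_n1 .
\]
In particular such a bound holds over any fixed number of periods $T_f$.
\end{theorem}

\begin{remark}\label{rem:compare}
These four statements correspond to Proposition 2.27, Theorem 2.29, Corollary 2.31 and Theorem 2.32 of \cite{CM}. There they are formulated in the coordinates of a normal form theorem, \cite[Theorem 2.22]{CM}, which change with $M$. We neither use nor reprove that auxiliary theorem: the decomposition in Theorem \ref{thm:main} is simply \eqref{dec}, for all $M$. Section \ref{sec:compare} shows that our estimates also hold in the normal form coordinates.

Corollary 2.31 and Theorem 2.32 of \cite{CM} are printed with the weight $(Q-q(\omega_*))^{-3/2}=\epsilon^{-3}$ on the error in $\omega$. We read this as a misprint for $\epsilon^{-2}$. Indeed, the proofs there bound the error in $(\omega-\omega_+)/\epsilon$ by $O(\epsilon)$, exactly as ours do. This is the size to be expected, since radiation of mass $\epsilon^3$ is allowed, and a change of $\epsilon^3$ in $Q$ moves $\omega_+$ by an amount $\sim\epsilon^2$.
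\end{remark}

\section{Refined profile}\label{sec:profile}

Put $z=(\omega-\omega_*,\lambda,\mu)$. We call a polynomial in $z$ \emph{admissible} if it has no terms of degree $0$ or $1$ and vanishes on the axis $\lambda=\mu=0$. Near $z=0$ such a polynomial is $O(|z|(|\lambda|+|\mu|))$.

\begin{proposition}\label{prop:profile}
For every integer $K\ge2$ there are admissible polynomials $W$, $Y$ and $\alpha$, with coefficients in $X_c\cap H^{4,2}$, $\R^3$ and $\R$ respectively, such that
\[
\Phi=\phi_\omega+\lambda\psi_3+\mu\psi_4+W,\qquad Z=(\lambda,\mu,0)+Y,\qquad
\mathcal R=D_z\Phi\,Z+\im\nabla S_{\omega+\alpha}(\Phi)
\]
satisfy $\|\mathcal R(z)\|_{H^{2,2}}\lesssim|z|^K$ for small $z$.
\end{proposition}

The meaning of $\mathcal R$ is that $e^{\im\vartheta}\Phi(z)$, with $\dot z=Z$ and $\dot\vartheta=\omega+\alpha$, solves \eqref{nls} up to an error of size $\|\mathcal R\|$.

\begin{proof}
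For any admissible $W,Y,\alpha$, the map $z\mapsto\mathcal R\in H^{2,2}$ is smooth, and it vanishes on the axis by \eqref{gs}. For $K=2$ we take $W$, $Y$ and $\alpha$ equal to zero. The linear part of $\mathcal R$ is then
\[
\lambda\psi_2+\mu\psi_3-\cL(\lambda\psi_3+\mu\psi_4)=0 .
\]

Suppose that the claim holds for $K$. Then $\mathcal R=\mathcal R_K+O(|z|^{K+1})$, with $\mathcal R_K$ admissible and homogeneous of degree $K$. Add to $W,Y,\alpha$ homogeneous polynomials $W_K,Y_K,\alpha_K$ of degree $K$. The new error is
\begin{equation}\label{homol}
\mathcal R_K+(\Lambda-\cL)W_K+\alpha_K\psi_1+Y_K\cdot(\psi_2,\psi_3,\psi_4)+O(|z|^{K+1}),
\end{equation}
where $\Lambda=\lambda\partial_\omega+\mu\partial_\lambda$. Give the three components of $z$ the weights $2,1,0$. Then $\Lambda$ preserves the degree and lowers the weight by one, so $\Lambda^{2K+1}=0$ on polynomials of degree $K$. By Lemma \ref{lem:chain} we can define
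\[
W_K=\sum_{j=0}^{2K}\cL^{-j-1}\Lambda^jP_c\mathcal R_K,\qquad
(\alpha_K,Y_K)=-\big(\ip{\mathcal R_K,\psi_j^*}\big)_{1\le j\le4}.
\]
These polynomials are admissible, and $(\cL-\Lambda)W_K=P_c\mathcal R_K$. Hence the terms of degree $K$ in \eqref{homol} cancel.
\end{proof}

Let $u$ be a solution of \eqref{nls} with values in $\mathcal D$. We put $\eta=r-W(z)\in X_c$, so that $u=e^{\im\vartheta}(\Phi(z)+\eta)$, and
\[
a=\dot\vartheta-\omega_*,\qquad b=\dot\vartheta-\omega-\alpha(z),\qquad m=\dot z-Z(z).
\]
Substitution in \eqref{nls} gives
\begin{equation}\label{eta}
\dot\eta=\cL\eta-\im a\eta+F,\qquad F=-\im b\Phi-D_z\Phi\,m-\im\mathcal N-\mathcal R,
\end{equation}
where $\mathcal N=f(\Phi+\eta)-f(\Phi)-f'(\phi)\eta$. The next lemma is the only estimate of $\mathcal N$ that we need.

\begin{lemma}\label{lem:N}
If $\delta:=|z|+\|\eta\|_{H^1}$ is small, then $\|\mathcal N\|_{W^{k,6/5}}\lesssim\delta\|\eta\|_{W^{k,6}}$ for $k=0,1$.
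\end{lemma}

\begin{proof}
Let $w_s=\Phi-\phi+s\eta$. Then $\|w_s\|_{H^1}\lesssim\delta$ for $0\le s\le1$, and
\begin{align*}
\mathcal N&=\int_0^1\big[f'(\phi+w_s)-f'(\phi)\big]\eta\,ds,\\
\nabla\mathcal N&=\big[f'(\phi+w_1)-f'(\phi)\big]\nabla\eta+\int_0^1\big[f''(\phi+w_s)\nabla\Phi-f''(\phi)\nabla\phi\big]\eta\,ds .
\end{align*}
By \eqref{fbd}, the brackets containing $f'$ and $f''$ are bounded respectively by constant multiples of
\[
\phi|w_s|+|w_s|^2+|w_s|^4\qquad\text{and}\qquad|\nabla\Phi|(|w_s|+|w_s|^3)+\phi|\nabla w_0| .
\]
Both are $O(\delta)$ in $L^{3/2}$, since $H^1\subset L^2\cap L^6$ and $\|\nabla\Phi\|_{L^6}\lesssim1$. H\"older's inequality completes the proof.
\end{proof}

\section{Long time oscillation}\label{sec:long}

\subsection{The finite dimensional system}\label{sec:ode}

By \eqref{fact}, $V_Q$ decreases on $(\omega_-,\omega_+)$, and $V_Q(\omega)-V_Q(\omega_+)\gtrsim(\omega-\omega_+)^3$ for $\omega>\omega_+$. Hence there is a constant $C_2$, independent of $c$, such that
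\begin{equation}\label{box}
|\omega-\omega_*|\le C_2\epsilon,\qquad|\lambda|\le C_2\epsilon^{3/2}\qquad\text{on }\mathcal W_c .
\end{equation}
At a point of $\mathcal W_c$ with $\omega<\omega_+$ we have
\[
(1-c)h\le V_Q(\omega_-)-V_Q(\omega)\lesssim\epsilon(\omega-\omega_-)^2 .
\]
So $\omega-\omega_-\sim\epsilon$ on all of $\mathcal W_c$, with constants depending on $c$. We rescale by
\[
\omega=\omega_++\epsilon\zeta,\qquad\lambda=\epsilon^{3/2}\kappa,\qquad t=\epsilon^{-1/2}\tau,
\]
and put $\nu(\zeta)=(A\epsilon)^{-1}\gamma(\omega)(\omega-\omega_-)$. Then $\nu\sim1$ on $\mathcal W_c$, and \eqref{newton} becomes
\begin{equation}\label{scaled}
\partial_\tau\zeta=\kappa,\qquad\partial_\tau\kappa=-\nu(\zeta)\zeta .
\end{equation}
The function $\nu(\zeta)\zeta$ has derivative $(A\epsilon)^{-1}q'(\omega)=O(1)$ on $\mathcal W_c$. The set $\mathcal W_c$ is star-shaped about $\zeta=\kappa=0$, and on it the rescaled energy $\mathcal E=\epsilon^{-3}E_Q$ satisfies
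\begin{equation}\label{radial}
(\zeta\partial_\zeta+\kappa\partial_\kappa)\mathcal E=A(\nu\zeta^2+\kappa^2)\sim\zeta^2+\kappa^2\sim\mathcal E .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:period}]
The flow preserves $\mathcal E$ and $\mathcal W_c$. Write $\zeta-\im\kappa=Re^{\im\beta}$. By \eqref{scaled},
\begin{equation}\label{angle}
\partial_\tau\beta=R^{-2}(\kappa\,\partial_\tau\zeta-\zeta\,\partial_\tau\kappa)=R^{-2}(\kappa^2+\nu\zeta^2)\sim1 .
\end{equation}
So $\beta$ increases by $2\pi$ in a time $\tau\sim1$. The orbit then closes, because by \eqref{radial} $\mathcal E$ is strictly increasing along rays.
\end{proof}

\subsection{Conservation laws and dispersive estimates}

In this subsection $u\in\mathcal D$ has mass $q(\omega_*)+\epsilon^2$ and satisfies
\begin{equation}\label{boot}
|\omega-\omega_*|\le C_1\epsilon,\qquad|\lambda|+\|r\|_{H^1}\le C_1\epsilon^{3/2}
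\end{equation}
for a given constant $C_1$. Unless we say otherwise, implicit constants and the required smallness of $\epsilon$ may depend on $C_0$, $C_1$ and $M$.

\begin{lemma}\label{lem:cons}
Under \eqref{boot} we have $|\mu|\lesssim\epsilon^2$ and
\begin{equation}\label{energy}
E(u)=V_Q(\omega_+)+E_Q(\omega,\lambda)+\tfrac12\ip{H_*r,r}+O(\epsilon^4).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dec},
\begin{equation}\label{mass}
Q-q(\omega)=\ip{\phi_\omega,v}+Q(v).
\end{equation}
The left side is $O(\epsilon^2)$, and $\ip{\phi,v}=A\mu$ by Lemma \ref{lem:chain}. Hence
\[
A|\mu|\le O(\epsilon^2)+O(\epsilon)|\mu|+C\mu^2,
\]
with $C$ independent of $C_1$. We may assume that $\mathcal D$ was chosen so small that $C|\mu|\le A/2$. This gives $|\mu|\lesssim\epsilon^2$, and so $\|v\|_{H^1}\lesssim\epsilon^{3/2}$.

By \eqref{fbd} and the Sobolev embedding,
\begin{equation}\label{taylor}
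\|\nabla S_\omega(\phi_\omega+v)-H_\omega v\|_{H^{-1}}\lesssim\|v\|_{H^1}^2 .
\end{equation}
Integrating along the segment from $0$ to $v$, we get
\[
E(u)=S_\omega(\phi_\omega+v)-\omega Q=V_Q(\omega)+\tfrac12\ip{H_\omega v,v}+O(\epsilon^{9/2}).
\]
Replacing $H_\omega$ by $H_*$ costs $O(\epsilon^4)$, and \eqref{quad} then gives \eqref{energy}.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\eta\in C([0,T];X_c\cap H^1)\cap\stz$ solve $\dot\eta=\cL\eta-\im a(t)\eta+F$, with $a$ real and $F\in\stz^*$. If $\|a\|_{L^\infty}$ is small enough, then for $0\le t\le T$
\begin{gather}
\|\eta\|_{\stz}\lesssim\|\eta(0)\|_{H^1}+\|F\|_{\stz^*},\label{stz}\\
\big|\ip{H_*\eta(t),\eta(t)}-\ip{H_*\eta(0),\eta(0)}\big|\lesssim\|a\|_{L^\infty}\|\eta\|_{\stz}^2+\|\eta\|_{\stz}\|F\|_{\stz^*}.\label{flux}
\end{gather}
The smallness threshold and the constants depend only on $\cL$.
\end{lemma}

\begin{proof}
The estimate \eqref{stz} is proved in Section \ref{sec:lin}. For \eqref{flux} we use that $\ip{H_*\eta,\cL\eta}$ and $\ip{(-\Delta+\omega_*)\eta,\im\eta}$ vanish formally, so that
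\begin{equation}\label{ident}
\tfrac12\ip{H_*\eta,\eta}\Big|_0^t=\int_0^t\Big(\ip{H_*\eta,F}-a\ip{f'(\phi)\eta,\im\eta}\Big)ds .
\end{equation}
To justify \eqref{ident}, differentiate $\ip{f'(\phi)\eta,\eta}$ directly, and differentiate $\ip{(-\Delta+\omega_*)\eta,\eta}$ after mollifying the equation in $x$. The mollifier can be removed because $\eta\in L^2W^{1,6}$ and $F-\im f'(\phi)\eta\in L^2W^{1,6/5}$. Now \eqref{flux} follows from
\[
|\ip{H_*\eta,F}|\lesssim\|\eta\|_{W^{1,6}}\|F\|_{W^{1,6/5}},\qquad
|\ip{f'(\phi)\eta,\im\eta}|\lesssim\|\eta\|_{L^6}^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rad}
Let $u$ be a solution of \eqref{nls} which lies in $\mathcal D$ and satisfies \eqref{boot} on $[0,T]$, where $T\le\epsilon^{-M}$. Suppose that $\|r_0\|_{H^1}\le C_0\epsilon^{3/2}$. Then on $[0,T]$
\begin{gather}
\|r\|_{H^1}\le C_3(C_0+1)\epsilon^{3/2},\label{rad1}\\
|\ip{H_*r,r}-\ip{H_*r_0,r_0}|\lesssim\epsilon^4,\label{rad2}\\
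|\dot\omega-\lambda|+|\dot\vartheta-\omega|\lesssim\epsilon^{5/2},\label{rad3}
\end{gather}
where $C_3\ge1$ depends only on $\cL$.
\end{proposition}

\begin{proof}
Use the profile with $K=M+3$. By \eqref{boot} and Lemma \ref{lem:cons}, we have $|z|\lesssim\epsilon$ and $|\lambda|+|\mu|\lesssim\epsilon^{3/2}$. Therefore
\begin{equation}\label{small}
\|W\|_{H^{4,2}}+|Y|+|\alpha|\lesssim\epsilon^{5/2},\qquad\|\eta\|_{H^1}\lesssim\epsilon^{3/2},\qquad|a|\lesssim\epsilon+|b| .
\end{equation}

Pair \eqref{eta} with $\psi_1^*,\dots,\psi_4^*$. The terms $\dot\eta$ and $\cL\eta$ drop out, and
\[
\im b\Phi+D_z\Phi\,m=b\psi_1+m\cdot(\psi_2,\psi_3,\psi_4)+O\big(\epsilon(|b|+|m|)\big)\quad\text{in }H^{4,2}.
\]
With Lemma \ref{lem:N} this gives
\[
|b|+|m|\lesssim\epsilon(|b|+|m|)+(\epsilon+|b|)\|\eta\|_{L^6}+\epsilon^K .
\]
Absorbing the small terms, we find
\[
|b|+|m|\lesssim\epsilon\|\eta\|_{L^6}+\epsilon^K\lesssim\epsilon^{5/2}.
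\]
Together with \eqref{small} this proves \eqref{rad3} and $|a|\lesssim\epsilon$.

Using Lemma \ref{lem:N} again, we get $\|F\|_{W^{1,6/5}}\lesssim\epsilon\|\eta\|_{W^{1,6}}+\epsilon^K$. Since $T^{1/2}\epsilon^K\le\epsilon^3$,
\[
\|F\|_{\stz^*}\lesssim\epsilon\|\eta\|_{\stz}+\epsilon^3 .
\]
The norm $\|\eta\|_{\stz}$ is finite by the local theory. Hence \eqref{stz} yields
\[
\|\eta\|_{\stz}\le C_3C_0\epsilon^{3/2}+O(\epsilon^{5/2}),\qquad\|F\|_{\stz^*}\lesssim\epsilon^{5/2},
\]
with $C_3\ge1$ depending only on $\cL$. As $\|r-\eta\|_{H^1}\lesssim\epsilon^{5/2}$, we obtain \eqref{rad1} for small $\epsilon$, and also $\ip{H_*r,r}=\ip{H_*\eta,\eta}+O(\epsilon^4)$. The right side of \eqref{flux} is $O(\epsilon^4)$, which proves \eqref{rad2}.
\end{proof}

\subsection{Almost conservation of $E_Q$ and shadowing}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Put $C_1=2C_2+2C_3(C_0+1)$. By \eqref{box}, the bounds \eqref{boot} hold at $t=0$ with $C_1/2$ in place of $C_1$. Suppose that the solution exists, lies in $\mathcal D$ and satisfies \eqref{boot} on $[0,T]$, for some $T\le\epsilon^{-M}$. The conservation of $E$, with \eqref{energy} and \eqref{rad2}, gives
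\[
|E_Q(\omega(t),\lambda(t))-E_Q(\omega_0,\lambda_0)|\lesssim\epsilon^4\qquad\text{on }[0,T].
\]
Since $h\sim\epsilon^3$, it follows that $E_Q(\omega(t),\lambda(t))\le\frac{1+c}2h$ if $\epsilon_0$ is small. On the line $\omega=\omega_-$ we have $E_Q\ge h$, so this line is not reached. Thus $(\omega(t),\lambda(t))\in\mathcal W_{(1+c)/2}$.

By \eqref{box} and \eqref{rad1}, the bounds \eqref{boot} hold on $[0,T]$ with $C_1/2$. By Lemma \ref{lem:cons}, $|\mu|\lesssim\epsilon^2$, so $u(t)$ is within $O(\epsilon)$ of $\mathcal T$. The solution therefore continues beyond $T$, in $\mathcal D$ and subject to \eqref{boot}. By continuity we can take $T=\epsilon^{-M}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orb}]
By Theorem \ref{thm:dyn}, $\mathcal E(t)=\mathcal E(0)+O(\epsilon)\sim1$. By \eqref{radial}, a dilation by a factor $1+O(\epsilon)$ moves $(\zeta(t),\kappa(t))$ onto the curve $\mathcal E=\mathcal E(0)$, which is $O$. It changes $\omega$ by $O(\epsilon^2)$ and $\lambda$ by $O(\epsilon^{5/2})$.
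\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
Let $w=e^{-\im\vartheta}u=\phi_\omega+v$. Since $\ip{v,\im\psi_2}=A\lambda$, we have
\[
\ell:=\ip{w,\im\partial_\omega\phi_\omega}=\ip{v,\im\partial_\omega\phi_\omega}=A\lambda+O(\epsilon^{5/2}).
\]
From $\dot w=-\im\nabla S_\omega(w)-\im(\dot\vartheta-\omega)w$ we get
\[
\dot\ell=-\ip{\nabla S_\omega(w),\partial_\omega\phi_\omega}-(\dot\vartheta-\omega)\big(q'(\omega)+\ip{v,\partial_\omega\phi_\omega}\big)+\dot\omega\ip{v,\im\partial_\omega^2\phi_\omega}.
\]
The last two terms are $O(\epsilon^3)$, by \eqref{rad3}, $q'(\omega)=O(\epsilon)$ and $|\lambda|+\|v\|_{H^1}\lesssim\epsilon^{3/2}$. For the first term we use \eqref{taylor}, $H_\omega\partial_\omega\phi_\omega=-\phi_\omega$ and \eqref{mass}. The result is
\[
\dot\ell=\ip{\phi_\omega,v}+O(\epsilon^3)=Q-q(\omega)+O(\epsilon^3).
\]
Put $\hat\kappa=A^{-1}\epsilon^{-3/2}\ell=\kappa+O(\epsilon)$. Recalling \eqref{rad3}, we have shown that on the whole time interval
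\begin{equation}\label{pert}
\partial_\tau\zeta=\hat\kappa+O(\epsilon),\qquad\partial_\tau\hat\kappa=-\nu(\zeta)\zeta+O(\epsilon).
\end{equation}
Subtract \eqref{scaled} for the rescaled solution $(\zeta_f,\kappa_f)$ of \eqref{newton}. The function $\nu(\zeta)\zeta$ is uniformly Lipschitz on $\mathcal W_{(1+c)/2}$, and the difference at time $t_0$ is $O(\epsilon)$. Gronwall's inequality gives $|\zeta-\zeta_f|+|\hat\kappa-\kappa_f|\lesssim_n\epsilon$ for $|t-t_0|\le n\epsilon^{-1/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\epsilon_0$ from Theorem \ref{thm:dyn} with $c=\frac12$ and $C_0=1$, and decrease it if necessary. Let $\mathcal U_M$ be the set of $u_0\in\mathcal D$ with $Q(u_0)=q(\omega_*)+\epsilon^2$ for some $\epsilon\in(0,\epsilon_0)$ and
\[
\omega_0>\omega_+,\qquad h/4<E_Q(\omega_0,\lambda_0)<h/2,\qquad\|r_0\|_{H^1}<\epsilon^{3/2}.
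\]
This set is open. On it $\omega_0-\omega_*\sim\epsilon$, so $\operatorname{dist}_{H^1}(u_0,\mathcal T)\sim\epsilon$ by Lemmas \ref{lem:mod} and \ref{lem:cons}.

For each small $\epsilon$, choose $\omega_0>\omega_+$ with $E_Q(\omega_0,0)=h/3$. The equation $Q(\phi_{\omega_0}+\mu_0\psi_4)=q(\omega_*)+\epsilon^2$ has a solution $\mu_0=O(\epsilon^2)$, because $\ip{\phi,\psi_4}=A>0$. The functions $\phi_{\omega_0}+\mu_0\psi_4$ lie in $\mathcal U_M$ and tend to $\phi$ as $\epsilon\to0$.

For $u_0\in\mathcal U_M$, Theorem \ref{thm:dyn} gives $\|v(t)\|_{H^1}\lesssim\epsilon^{3/2}$ and $\mathcal E(t)\sim1$ on $[0,\epsilon^{-M}]$. Write $\zeta-\im\hat\kappa=Re^{\im\beta}$, so that $\omega=\omega_++\epsilon R\cos\beta$. Then $R\sim1$ by \eqref{radial}. The computation \eqref{angle}, applied to \eqref{pert}, gives $\partial_\tau\beta\sim1$, that is, $\dot\beta\sim\epsilon^{1/2}$.
\end{proof}

\appendix
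\section{Appendix}

\subsection{Proof of the estimate \eqref{stz}}\label{sec:lin}

Write $\|\cdot\|_\pm$ for the norm of $L^2([0,T];H^{1,\pm2})$. The operator $P_c$ is bounded on $H^{1,\pm2}$. The operators $\mathcal V$ and $B:=-\im f'(\phi)$ are bounded from $H^{1,-2}$ to $H^{1,2}$.

\medskip\noindent\emph{Step 1: local decay for $a=0$.}
This is the usual limiting absorption argument, carried out on radial functions. We use two known facts about $R_0(\xi)=(\cH_0-\xi)^{-1}$.
\begin{itemize}
\item $R_0$ extends continuously to $\operatorname{Im}\xi\ge0$, with values in the compact operators $H^{0,2}\to H^{0,-2}$, and it tends to $0$ as $|\xi|\to\infty$. On rapidly decreasing functions it takes values in $H^{0,-s}$ for all $s>\frac12$. See \cite{Agmon,JK}.
\item If $\xi$ is real, $|\xi|>\omega_*$, and $U=-R_0(\xi)\mathcal VU$ lies in $H^{0,-s}$ for all $s>\frac12$, then $U\in L^2$. This is Agmon's argument; see the proof of \cite[Lemma 4]{ES}.
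\end{itemize}
Since $R_0$ commutes with derivatives, the continuity, compactness and decay also hold from $H^{1,2}$ to $H^{1,-2}$. A nonzero radial element of $\ker(1+R_0(\xi)\mathcal V)$ in $H^{1,-2}$ is an eigenfunction of $\cH$ or a resonance at $\pm\omega_*$. For $\xi\neq0$ this is excluded by Assumption \ref{ass}. By the Fredholm alternative,
\[
(\cH-\xi)^{-1}=(1+R_0(\xi)\mathcal V)^{-1}R_0(\xi):H^{1,2}\to H^{1,-2}
\]
is uniformly bounded for $\operatorname{Im}\xi>0$ outside any neighborhood of $0$. Near $0$, the operator $(\cH-\xi)^{-1}P_c$ is bounded by Lemma \ref{lem:chain}. So $(\cH-\xi)^{-1}P_c$ is analytic and uniformly bounded in the upper half plane. The Laplace transform in time and the Paley--Wiener theorem then give
\begin{equation}\label{kato}
\|P_cy\|_-\lesssim\|k\|_+\qquad\text{whenever}\quad\dot y=\cL y+k,\quad y(0)=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the term $-\im a\eta$.}
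Let $\delta=\|a\|_{L^\infty}$ and $D=\|\eta(0)\|_{H^1}+\|F\|_{\stz^*}$. Set
\[
U_a(t,s)=e^{-\im\int_s^ta}\,e^{\im(t-s)(\Delta-\omega_*)},\qquad\Gamma_ak(t)=\int_0^tU_a(t,s)k(s)\,ds .
\]
The propagator $U_a$ differs from the free one by a scalar phase, so it obeys \eqref{free}. Duhamel's formula reads
\begin{equation}\label{duh}
\eta=U_a(\cdot,0)\eta(0)+\Gamma_aF+\Gamma_aB\eta .
\end{equation}
Split $\eta=y+\rho$ with $y=\Gamma_0B\eta$. Then
\[
\rho=U_a(\cdot,0)\eta(0)+\Gamma_aF+(\Gamma_a-\Gamma_0)B\eta .
\]
The free dispersive estimate gives
\[
\|U_a(t,s)-U_0(t,s)\|_{H^{1,2}\to H^{1,-2}}\lesssim\min\{1,\delta|t-s|\}\,\ip{t-s}^{-3/2},
\]
and the right side has integral $O(\delta^{1/2})$ in $t-s$. By Young's inequality and \eqref{free},
\[
\|\rho\|_-\lesssim D+\delta^{1/2}\|\eta\|_- .
\]
On the other hand $\dot y=\cL y+B\rho$ and $y(0)=0$, so $\|P_cy\|_-\lesssim\|\rho\|_-$ by \eqref{kato}. Since $\eta=P_cy+P_c\rho$, we get $\|\eta\|_-\lesssim D+\delta^{1/2}\|\eta\|_-$. For small $\delta$ this gives $\|\eta\|_-\lesssim D$, and hence $\|B\eta\|_{\stz^*}\lesssim D$. Applying \eqref{free} to \eqref{duh} proves \eqref{stz}.\qed

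\subsection{Comparison with the normal form coordinates}\label{sec:compare}

This subsection is only a dictionary, and nothing above depends on it. Let $(\omega^\sharp,\lambda^\sharp,r^\sharp)$ be the coordinates of order $N$ in \cite{CM}, and let $E_Q^\sharp$ be the finite dimensional Hamiltonian used there. We work where bounds of the form \eqref{boot} hold in either system of coordinates. There $\mu=O(\epsilon^2)$.

The modulation coordinates of \cite{CM} use an $\omega$-dependent frame and projection. These differ by $O(\epsilon)$ from $\psi_3+s\psi_1$, $\psi_4+s\psi_2$ and $P_c$, for some constant $s$. Up to $O(\epsilon^{5/2})$ in $H^1$, the extra terms $s\lambda\psi_1$ and $s\mu\psi_2$ amount to shifting $\vartheta$ by $s\lambda$ and $\omega$ by $s\mu$. According to \cite[Theorem 2.22 and Remark 2.23]{CM}, the subsequent canonical transformations move $\omega$ by $O(\epsilon^2)$, and $\lambda$ and $r$ by $O(\epsilon^{5/2})$. Altogether,
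\[
|\omega^\sharp-\omega|\lesssim\epsilon^2,\qquad|\lambda^\sharp-\lambda|+\|r^\sharp-r\|_{H^1}\lesssim\epsilon^{5/2}.
\]

The function $E_Q^\sharp$ is obtained from $E_Q$ by replacing $A$ with a smooth function of $(\omega,\lambda)$ which has bounded derivatives and equals $A+O(\epsilon)$. Since $V_Q'=O(\epsilon^2)$, it follows that
\[
E_Q^\sharp(\omega^\sharp,\lambda^\sharp)=E_Q(\omega,\lambda)+O(\epsilon^4).
\]
So the hypotheses of \cite[Theorem 2.29]{CM} imply those of Theorem \ref{thm:dyn}, with slightly larger $c$ and $C_0$. Theorem \ref{thm:dyn} with $M=3N-4$ then gives the conclusions of that theorem.

After rescaling, the finite dimensional system of \cite{CM} is
\[
\partial_\tau\zeta=(1+O(\epsilon))\kappa,\qquad\partial_\tau\kappa=-(1+O(\epsilon))\nu(\zeta)\zeta+O(\epsilon\kappa^2).
\]
It is of the form \eqref{pert}, and the orders of magnitude in \eqref{radial} and \eqref{angle} are the same for it. The proofs of Proposition \ref{prop:period}, Corollary \ref{cor:orb} and Theorem \ref{thm:shadow} therefore apply unchanged. They give Proposition 2.27, Corollary 2.31 and Theorem 2.32 of \cite{CM}, read as in Remark \ref{rem:compare}.

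\end{document}
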